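\documentclass[final]{svjour3}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[numbers]{natbib}
\journalname{Journal of Low Temperature Physics}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bz}{\boldsymbol{\zeta}}

\begin{document}

\title{Unbounded generation of vortices and self-similar expansion in a harmonically driven Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that a sinusoidal modulation of a harmonic trap can make the number of vortices in a Bose-Einstein condensate grow without limit, with no thermal cloud, damping or noise. We construct solutions of the three-dimensional Gross-Pitaevskii equation for every repulsive coupling and every modulation in the principal resonance zone, however weak. A tilted condensate gains vortices at a rate of at least $\Delta\mu/\pi\hbar$, where $\Delta\mu$ is the difference of chemical potential between its center and its ends. For other profiles, the number of copies of any prescribed knot or link grows at least linearly in time. At weak coupling these solutions start arbitrarily close to the ground state. Released at a suitable phase of the drive, the cloud carries its vortices through the entire expansion and keeps its aspect ratio to any prescribed accuracy.
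\end{abstract}

\section{Introduction}

Quantum Turbulence (QT) is the state of a superfluid whose quantized vortex lines form a disordered tangle. It was first studied in liquid Helium, where much of the theory relies on phenomenological models of the lines \cite{vinen}. A dilute Bose-Einstein condensate (BEC) has an accurate equation of motion, the Gross-Pitaevskii (GP) equation. One can therefore ask whether the growth of a tangle follows from this equation alone.

Rotating a BEC about a fixed axis produces ordered lattices \cite{lattice}, and merging condensates leave a few vortices by interference \cite{scherer}. Henn \textit{et al.} \cite{henn} instead added an oscillating field to the trap. They observed scissors and quadrupole modes, then individual vortices, and finally a tangle. The tangled cloud kept its aspect ratio in free flight. They proposed a Kelvin-Helmholtz instability against the thermal cloud as the source of the vortices, and left the expansion unexplained.

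Later experiments mapped these regimes. They were accompanied by two-dimensional simulations in which damping was essential \cite{seman}, and by undamped three-dimensional simulations showing short vortex loops \cite{strong}. The expansion was modeled with a coarse-grained vorticity \cite{caracanhas}, and Bradley \textit{et al.} \cite{bradley} showed that an isotropic momentum distribution cannot keep an anisotropic shape exactly invariant. Among rigorous results, Enciso and Peralta-Salas \cite{enciso} realized prescribed reconnections in a bounded region of space-time, and del Pino \textit{et al.} \cite{delpino} derived the motion of a filament on bounded time intervals. Unbounded energy growth in a trap has been proved for specially designed, non-periodic perturbations \cite{faou}, with no statement about vortices. We know of no earlier proof that an oscillating trap produces an unbounded number of vortices.

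In this communication we give such a proof, for a purely harmonic trap modulated at one frequency. Parametric resonance confines the interactions to brief radial contractions, during which each transverse slice of the cloud evolves independently. Denser slices gain phase faster, and the axial motion converts this growing phase difference into vortices. We obtain a production rate (Theorem \ref{rate}), vortex lines of arbitrary topology (Theorem \ref{links}), and the law of free expansion (Theorem \ref{tof}). The theorems hold for arbitrarily long driving times. They concern an infinite-dimensional family of initial states and a tuning different from that of Ref.~\cite{henn}.

\section{Theoretical Procedure}

\paragraph{The drive.}
We set $\hbar$, the atomic mass and the axial frequency $\omega_x$ equal to one, and write $\br=(y,z)$. For $g>0$ we study
\begin{equation}
i\partial_t\psi=\Big[-\tfrac12\nabla^2+\tfrac12x^2+\tfrac12\kappa(t)r^2+g|\psi|^2\Big]\psi,
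\qquad \kappa(t)=\omega_r^2-\epsilon(1-\cos2t). \label{gp}
\end{equation}
Only the radial confinement is modulated, at twice the axial frequency. We assume that the Mathieu equation $\ddot\beta+\kappa\beta=0$ lies in its first instability zone. It then has real solutions
\[
\beta_\pm(t+\pi)=-\Lambda^{\pm1}\beta_\pm(t),\qquad \Lambda=e^{\pi\gamma}>1,
\]
each with exactly one zero per period \cite{hill}. For every $\omega_r>1$ an interval of amplitudes $\epsilon$ satisfies this assumption. As $\omega_r\to1$ the interval is, to leading order, $\frac23(\omega_r^2-1)<\epsilon<2(\omega_r^2-1)$, so the drive can be arbitrarily weak. For large $\omega_r$ the radial potential is expulsive during part of the cycle. We call the zeros $t_n=t_0+n\pi$ of $\beta_+$ the \emph{foci}, with $0\le t_0<\pi$.

\paragraph{Removal of the linear motion.}
Let $Z=be^{is}$ solve the Mathieu equation with $b(0)=\omega_r^{-1/2}$ and $\dot Z(0)=i\omega_rZ(0)$. Then $\dot s=b^{-2}$. We fix the constant phase so that $Z=c_+\beta_++c_-\beta_-$ with $c_+>0$, and take $0\le s(0)<2\pi$. The scaling transformation \cite{scaling}
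\[
\psi=b^{-1}e^{i\dot br^2/2b}\,u(t,x,\br/b)
\]
gives $i\partial_tu=H_xu+b^{-2}(H_\perp+g|u|^2)u$, where $H_x=\frac12(x^2-\partial_x^2)$ and $H_\perp=\frac12(r^2-\nabla_\perp^2)$.

Put $u=e^{-i(t-t_0)H_x}v$, and let $\delta=t-t_n\in[-\pi/2,\pi/2)$ be the time from the nearest focus. The operator $e^{-i\pi H_x}$ is $-i$ times the reflection of $x$, so it commutes with the nonlinearity. With $s$ as the time variable we obtain the exact equation
\begin{equation}
i\partial_sv=H_\perp v+g\mathcal N_\delta(v),\qquad
\mathcal N_\delta(v)=e^{i\delta H_x}\big(|e^{-i\delta H_x}v|^2e^{-i\delta H_x}v\big). \label{veq}
\end{equation}

Almost all of the time $s$ elapses near the foci. Indeed, $\mathrm{Im}\,Z$ is proportional to $\beta_-$, so $s$ gains $\pi$ between consecutive zeros of $\beta_-$ and $s=t+O(1)$. Since $\beta_+$ has simple zeros, $b\ge c\Lambda^n|\delta|$ whenever $|\delta|\ge C\Lambda^{-2n}$. Splitting the $n$th period at this value gives $\int|\delta|\,ds\le C(1+n)\Lambda^{-2n}$. From now on $P(s)$ denotes a polynomial that may change at each occurrence. We have shown that
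\begin{equation}
\int_s^\infty P(s')\,|\delta|\,ds'\le P(s)e^{-2\gamma s}. \label{small}
\end{equation}
We will thus compare (\ref{veq}) with its version at $\delta=0$. That version is a two-dimensional GP equation in which $x$ is only a parameter.

\paragraph{Independent slices.}
For $\nu\ge0$ let $Q_\nu(\br)>0$ be the normalized two-dimensional ground state, which exists and is unique \cite{lsy}:
\[
(H_\perp+\nu Q_\nu^2)Q_\nu=\mu(\nu)Q_\nu .
\]
The operator $L_-=H_\perp+\nu Q_\nu^2-\mu$ is nonnegative, with kernel spanned by $Q_\nu$ and a spectral gap. Put $L_+=L_-+2\nu Q_\nu^2$. Since $L_+$ is positive on the orthogonal complement of $Q_\nu$, the implicit function theorem shows that $Q_\nu$ is a Schwartz function depending smoothly on $\nu\ge0$. Differentiation gives $\mu'(0)=1/2\pi$ and $1/\mu'=2\nu\langle Q_\nu,L_+^{-1}Q_\nu\rangle>0$ for $\nu>0$. Thus $\mu$ increases from $1$ to infinity. Comparison with the functions $r^{\pm K}e^{-r^2/2}$, for large $K$, gives
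\begin{equation}
\ln Q_\nu=-r^2/2+O(\ln(2+r)), \label{tail}
\end{equation}
locally uniformly in $\nu$.

A \emph{profile} is a triple $(m,\bz,\bp)$ of smooth functions of $x$. We require that $m>0$, that $\sqrt m$ is a Schwartz function, and that the transverse vectors $\bz,\bp$ have polynomially bounded derivatives. Define the line density $a(x)^2$ by
\[
\mu(\nu(x))=1+gm(x),\qquad \nu(x)=ga(x)^2,\qquad a>0.
\]
Then $a$ is a Schwartz function depending smoothly on $g\ge0$, with $a^2=2\pi m$ at $g=0$. The vectors displace each slice and give it a momentum:
\[
(\mathcal Tf)(x,\br)=e^{i\bp(x)\cdot\br}f(x,\br-\bz(x)),\qquad \Phi=\mathcal T[aQ_\nu].
\]
The operator $\mathcal T(s)=e^{-isH_\perp}\mathcal Te^{isH_\perp}$ is again a phase-space translation in each slice, so it commutes with the nonlinearity. This is the harmonic potential theorem \cite{dobson}. Consequently, for any starting time $s_0\ge s(0)$,
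\begin{equation}
w(s)=e^{-i(1+gm(x))(s-s_0)}\,\mathcal T(s)[aQ_\nu] \label{slices}
\end{equation}
solves $i\partial_sw=H_\perp w+g|w|^2w$. The function $w$ is bounded and has no zeros.

Let $\|f\|_k^2$ be the sum of $\|Df\|_{L^2}^2$ over all ordered products $D$ of at most $k$ position or momentum operators. The oscillator flows rotate these operators orthogonally, so they preserve $\|\cdot\|_k$. We use the standard facts that $\|fh\|_k\le C\|f\|_k\|h\|_k$ for $k\ge2$, that $\|f\|_{C^j}\le C\|f\|_{j+2}$, and that $\|e^{-i\delta H_x}f-f\|_k\le C|\delta|\|f\|_{k+2}$. Clearly $\|w(s)\|_k\le P(s)$.

\begin{proposition}\label{prop}
Fix the drive, a profile and $g_1>0$. There are constants $c,C>0$ such that, if $g\le g_1$ and $ge^{-\gamma s_0}\le c$, equation (\ref{veq}) has a solution with
\[
\|v(s)-w(s)\|_3\le Cg\,e^{-\gamma s}\qquad\text{for all } s\ge s_0 .
\]
\end{proposition}

\begin{proof}
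We integrate backward from infinity, following Merle \cite{merle}. As in Ref.~\cite{grenier}, we first build an approximation accurate enough to overcome a crude exponential estimate. All constants are uniform in $g\le g_1$ and $s_0$.

\emph{Step 1: the linearized slices.} Let $U(s,s')$ be the real-linear propagator of
\[
i\partial_sf=\mathcal Lf:=H_\perp f+g(2|w|^2f+w^2\bar f).
\]
The substitution $f=e^{-i(1+gm)(s-s_0)}\mathcal T(s)(\phi_1+i\phi_2)$, with real $\phi_j$, gives in each slice
\[
\partial_s\phi_1=L_-\phi_2,\qquad \partial_s\phi_2=-L_+\phi_1 .
\]
This system conserves $\langle\phi_1,L_+\phi_1\rangle+\langle\phi_2,L_-\phi_2\rangle$. The gap of $L_-$ is uniform for bounded $\nu$, so the components orthogonal to $Q_\nu$ stay bounded. Moreover, $\langle Q_\nu,\phi_1\rangle$ is constant and $\partial_s\langle Q_\nu,\phi_2\rangle=-2\nu\langle Q_\nu^3,\phi_1\rangle$. Hence the $L^2$ norm of $\phi$ at time $s$ is at most $C(1+|s-s'|)$ times its energy norm at time $s'$.

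The derivatives $\partial_s^j\phi$ solve the same system. Together with $\phi$ they control $2j$ transverse derivatives and weights, because $L_\pm-H_\perp$ are multiplications by functions with bounded derivatives. Multiplication by $x$ commutes with the system, and derivatives in $x$ are estimated successively by Duhamel's formula. Each of these operations, and undoing the substitution, costs a polynomial factor and finitely many derivatives or weights. Thus for every $k$ there is a $k'$ with
\begin{equation}
\|U(s,s')f\|_k\le P(s')\|f\|_{k'},\qquad s_0\le s\le s'. \label{lin}
\end{equation}

\emph{Step 2: an accurate approximation.} The function $w+f$ solves (\ref{veq}) if and only if $i\partial_sf=\mathcal Lf+gG(f)$, where
\[
G(f)=\mathcal N_\delta(w+f)-|w|^2w-2|w|^2f-w^2\bar f .
\]
For $k\ge2$ and polynomially bounded $f,f'$, the product estimate gives $\|G(0)\|_k\le|\delta|P(s)$ and
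\[
\|G(f)-G(f')\|_k\le P(s)\big(|\delta|+\|f\|_{k+2}+\|f'\|_{k+2}\big)\|f-f'\|_{k+2}.
\]
Set $f_0=0$ and $f_{j+1}(s)=\int_s^\infty U(s,s')\,[igG(f_j(s'))]\,ds'$. By (\ref{small}), (\ref{lin}) and induction,
\[
\|f_{j+1}-f_j\|_k\le gP(s)e^{-2(j+1)\gamma s}\qquad\text{for all } j,k .
\]
Therefore $\tilde v=w+f_M$ solves (\ref{veq}) up to the residual $R=g[G(f_{M-1})-G(f_M)]$, and $\|R\|_3\le gP(s)e^{-2M\gamma s}$.

\emph{Step 3: an exact solution.} Equation (\ref{veq}) is locally well posed in $\|\cdot\|_2$ and $\|\cdot\|_3$, by the product estimate. Let $v=\tilde v+d$ solve it backward from $d(S)=0$. Below, $e(s)$ denotes nonnegative functions with bounded integral, which may depend on $M$. The function $W=e^{-i\delta H_x}\tilde v$ satisfies $\|W\|_\infty^2\le2\|w\|_\infty^2+e(s)$ and $\|W\|_{C^3}\le P(s)$.

We expand $\mathcal N_\delta(\tilde v+d)-\mathcal N_\delta(\tilde v)$ in powers of $d$ and apply the Leibniz rule. In the terms linear in $d$, any derivative falling on $W$ leaves at most $P(s)\|d\|_2$. By interpolation this is at most $\|d\|_3+P(s)\|d\|_0$. As long as $\|d\|_3\le e^{-\gamma s}$, the quadratic and cubic terms contribute only to $e(s)$. We obtain
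\begin{align*}
\big|\partial_s\|d\|_3\big|&\le(K+e(s))\|d\|_3+P(s)\|d\|_0+\|R\|_3,\\
\big|\partial_s\|d\|_0\big|&\le(K+e(s))\|d\|_0+\|R\|_0,
\end{align*}
where $K=1+Cg_1\|w\|_\infty^2$ does not depend on $M$. Hence $Y=\|d\|_3+e^s\|d\|_0$ satisfies
\[
|\partial_sY|\le(K+1+e(s))Y+gP(s)e^{(1-2M\gamma)s}.
\]
Choose $M$ with $2M\gamma>K+3+2\gamma$. Gronwall's inequality gives $Y\le Cge^{-2\gamma s}$, uniformly in $S$. If $Cge^{-\gamma s_0}<1$, this improves the assumed bound on $\|d\|_3$, so the estimate holds on all of $[s_0,S]$.

Finally let $S\to\infty$. A subsequence of the values $v(s_0)$ converges in $\|\cdot\|_2$, by compactness. The corresponding solutions converge on bounded time intervals, and the bound in $\|\cdot\|_3$ passes to the weak limit. \qed
\end{proof}

\paragraph{Initial states.}
In what follows, $\psi$ is the solution of (\ref{gp}) given by Proposition \ref{prop}. It can be started in two ways.

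For arbitrary $g$, take for $s_0$ the value of $s$ at a sufficiently late focus, and begin the evolution there. The initial state carries a large radial breathing motion. In the coordinates $(x,\br/b)$ it is uniformly close to $w(s_0)$, up to a reflection and a nonvanishing factor. It can therefore be made free of vortices in any prescribed bounded region of these coordinates.

For small $g$ we may take $s_0=s(0)$ and begin at $t=0$, where $b=\omega_r^{-1/2}$ and $\dot b=0$. Consider the \emph{Gaussian profile} $m=e^{-x^2}/(2\pi^{3/2})$, $\bz=\bp=0$. As $g\to0$, $w(s_0)$ tends to the oscillator ground state. Hence $\psi(0)$ approaches the ground state of the undriven trap, up to a constant phase. Both theorems of the next subsection apply to profiles arbitrarily close to the Gaussian one. Their solutions can thus start arbitrarily close to the ground state in $L^2$, provided $g$ is small enough.

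\section{Results}

\subsection{Vortex production and growth of the tangle}

Fix a small $\theta_0>0$. We say that $t$ lies \emph{between foci} if $t=t_n+\theta$ with $\theta_0\le\theta\le\pi-\theta_0$. These times fill an arbitrarily large fraction of each cycle. At such times $Z=c_+\beta_+[1+O(\Lambda^{-2n})]$, so $s=l\pi+O(\Lambda^{-2n})$ for an integer $l$. The operator $e^{-i\pi H_\perp}$ is $-1$ times the inversion of $\br$. Up to this inversion and a constant phase, Proposition \ref{prop} therefore gives
\begin{equation}
\|v-e^{-i\tau m(x)}\Phi\|_3=O(e^{-\gamma t}),\qquad \tau=g(l\pi-s_0)=gt+O(1). \label{vasym}
\end{equation}
In particular, the energy of the undriven direction grows as $\langle H_x\rangle\sim\frac12g^2t^2\|m'\Phi\|_0^2$.

Define
\[
F(k,\br)=\sqrt{\frac{\tau}{2\pi}}\int e^{-ikx+i\chi x^2/2}\,v(x,\br)\,dx,\qquad \chi=\cot\theta .
\]
By Mehler's formula for $e^{-i\theta H_x}$, the wave function is $F(x/\sin\theta,\br/b)$ times a smooth factor of modulus $(\tau b^2\sin\theta)^{-1/2}$, up to reflections. The vortices of $\psi$ are thus the zeros of $F$.

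Write $k=\tau\xi$, and let $\xi$ range over a compact interval $J$ of nonzero regular values of $-m'$. The equation $m'(x)=-\xi$ has finitely many roots $x_j(\xi)$. Stationary phase \cite{hormander} gives
\begin{equation}
F=\sum_j\frac{\Phi(x_j,\br)}{|m''(x_j)|^{1/2}}\,e^{i\vartheta_j}+O(\tau^{-1}),\qquad
\frac{d\vartheta_j}{dk}=-x_j+O(\tau^{-1}), \label{beams}
\end{equation}
where $\vartheta_j=-\tau[m(x_j)+\xi x_j]+\frac12\chi x_j^2-\frac\pi4\,\mathrm{sgn}\,m''(x_j)$. The expansion is uniform for bounded $\chi$ and $\br$. It also holds for the first derivatives in $k$ and $\br$, since these only change the amplitude of the integral. The remainder in (\ref{vasym}) contributes $O(\tau^{1/2}e^{-\gamma t})$ in $C^1$, because the chirp and the Fourier transform are bounded in $\|\cdot\|_3$.

Equation (\ref{beams}) says that slices which acquired the same axial momentum meet at the same place and interfere. We first apply it to a cloud whose axis is tilted, as in a scissors mode.

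\begin{theorem}\label{rate}
Suppose that $m''$ has exactly two zeros, that $\bz=(\alpha x,0)$ with $\alpha\ne0$, and that $\bp=0$. Put $\Delta\mu=g\max m$. For every $\eta>0$ and all sufficiently large $t$ between foci, the cloud contains at least
\[
(1-\eta)\,\frac{\Delta\mu}{\pi}\,t
\]
vortices. More precisely, it contains this many non-overlapping columns parallel to the $z$ axis, each carrying one quantum of circulation through every cross-section $|z|\le b$. The columns lie in $|x|\le Cgt$, $r\le Cb$, and the density on their walls is at least $c/(gtb^2)$.
\end{theorem}

The last statement means that the density around the vortices remains a fixed fraction of the mean density of the cloud.

\begin{proof}
Let $\xi_+=-\min m'$. For $0<\xi<\xi_+$ there are exactly two roots $x_1<x_2$, both nondegenerate, and
\begin{equation}
\int_0^{\xi_+}(x_2-x_1)\,d\xi=\int\max(-m',0)\,dx=\max m. \label{area}
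\end{equation}
Choose a compact $J\subset(0,\xi_+)$ that carries more than a fraction $1-\eta/2$ of this integral. After division by $e^{i\vartheta_2}$, the main term of (\ref{beams}) is $A_1e^{i\Theta}+A_2$, with $A_j>0$ and $\Theta=\vartheta_1-\vartheta_2$. By (\ref{tail}), uniformly for $\xi\in J$ and $|z|\le1$,
\[
\ln(A_2/A_1)=\alpha(x_2-x_1)y+O(\ln(2+|y|)).
\]
So there is a $y_0$ such that $A_2\ge2A_1$ on one of the planes $y=\pm y_0$, and $A_1\ge2A_2$ on the other.

The phase $\Theta$ increases with $k$ at the rate $x_2-x_1+O(\tau^{-1})$. Cut the strip $\tau J\times[-y_0,y_0]$ at the values of $k$ where $\Theta\in2\pi\mathbb Z$. This yields
\[
\frac{\tau}{2\pi}\int_J(x_2-x_1)\,d\xi+O(1)
\]
rectangles. On three sides of each rectangle, $A_1e^{i\Theta}+A_2$ has positive real part. On the fourth side, where $A_1\ge2A_2$, it circles the origin once. Its modulus on all four sides is bounded below, independently of $\tau$ and $|z|\le1$. Hence $F$ has the same winding number for large $\tau$.

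Negative $\xi$ are treated in the same way and give the same value of the integral (\ref{area}). Adding the two counts proves the theorem. \qed
\end{proof}

In physical units the rate is $\Delta\mu/\pi\hbar$. Here $\Delta\mu$ compares the central slice with an empty one, both in a two-dimensional trap of frequency $\omega_x$. Each half of the cloud thus gains vortices at the rate $\Delta\mu/2\pi\hbar$, which has the form of the Josephson-Anderson relation \cite{anderson}. The rate depends neither on the tilt nor on the amplitude within the resonance zone. At weak coupling it is $2a_sn_1$ vortices per drive period, where $a_s$ is the scattering length and $n_1$ the peak line density. The interactions are essential: for $g=0$ a tilted Gaussian stays Gaussian and never has a vortex.

When more slices interfere, the lines can have any topology.

\begin{theorem}\label{links}
Let $\Gamma$ be any smooth knot or link. Every profile can be modified, with an arbitrarily small change of $\Phi$ in $L^2$, so that the following holds for some $c>0$. At all sufficiently large $t$ between foci, the vortex lines include at least $ct$ copies of $\Gamma$ or of its mirror image, lying in disjoint boxes. One modified profile can be chosen for all sufficiently small $g$.
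\end{theorem}

\begin{proof}
We use the familiar method of approximating a function with transverse zeros \cite{berry,enciso}. Place $\Gamma$ inside a box $\mathcal B$ of the $(k,\br)$ space. Choose a smooth complex function $f$ on $\mathcal B$ that equals the normal disc coordinate on a tube around $\Gamma$. By the implicit function theorem there is a $\rho>0$ such that any function within $\rho$ of $f$ in $C^1(\mathcal B)$ has, in that tube, a zero set isotopic to $\Gamma$.

Put $q_x(\br)=Q_{\nu(x)}(\br-\bz(x))$. The functions $e^{-ixk+i\bp\cdot\br}q_x(\br)$, with $x\in[0,1]$ and $\bp\in\mathbb R^2$, span a dense subspace of $C^1(\mathcal B)$. Indeed, $q_x$ is smooth and positive, so varying $\bp$ approximates $e^{-ixk}$ times any smooth function of $\br$. Differentiating in $x$ then produces all polynomials in $k$. We can therefore choose
\[
f_*=\sum_{j=1}^{N}c_j\,e^{-ix_jk+i\bp_j\cdot\br}q_{x_j}(\br),\qquad \|f_*-f\|_{C^1}<\rho/4 .
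\]
After a small perturbation, all $c_j$ are nonzero and the $x_j$ are linearly independent over the rationals.

Take a nonzero regular value $\xi_0$ of $-m'$. We modify the profile twice, on arbitrarily short intervals around the $x_j$, keeping the values $m(x_j)$ and changing $m$ by an arbitrarily small amount. First we arrange that $\bp(x_j)=\bp_j$ and $m'(x_j)=-\xi_0$, with $\xi_0$ still regular. Next, for a small $\sigma>0$, we flatten $m'+\xi_0$ at each $x_j$ until
\[
|m''(x_j)|=\sigma^2a(x_j)^2/|c_j|^2 .
\]
This can be done while preserving the sign and the integral of $m'+\xi_0$ on each side of $x_j$. Then no new root appears, and $m$ is unchanged near the other roots.

At $\xi=\xi_0$, the term of (\ref{beams}) belonging to $x_j$ is now $\sigma^{-1}|c_j|e^{i\vartheta_j+i\bp_j\cdot\br}q_{x_j}$. The other terms are bounded in $C^1$ independently of $\sigma$. Fix $\sigma$ so small that they contribute less than $\rho/4$ to $\sigma F$.

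By Kronecker's theorem, every orbit of the flow $\vartheta_j\mapsto\vartheta_j-x_jk$ is dense in the $N$-torus. By compactness there is a length $k_*$ with the following property. From any initial phases, some shift $k_1\in[0,k_*]$ brings the phases so close to $(\arg c_j)$ that the resulting sum is within $\rho/4$ of $f_*$.

Now take a sufficiently short interval $J$ around $\xi_0$, and then $\tau$ large. For every $k_0\in\tau J$, equation (\ref{beams}) shows that $\sigma F(k_0+k_1+\cdot\,,\cdot)$ is within $\rho$ of $f$ in $C^1(\mathcal B)$ for some $k_1\in[0,k_*]$. Copies of $\Gamma$ therefore recur at bounded distances along an interval of length $\tau|J|$. The mirror image appears because of the reflections relating $F$ to $\psi$.

The same construction can be made with the limiting functions $a$ and $Q_\nu$ at $g=0$. All the inequalities are strict and these functions are continuous in $g$, so that profile works for all small $g$. \qed
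\end{proof}

Any finite part of this evolution is stable. For $g(s-s_0)\le\tau_1$ we have $\|w\|_3\le C(\tau_1)$. By Gronwall's inequality, a small change of the initial state in $\|\cdot\|_3$ is then amplified by at most a factor depending on $\tau_1$ but not on $g$. Both proofs only need the resulting error to be small compared with $\tau^{-1/2}$. Any prescribed number of vortices or links is thus produced by a whole ball of initial states. At weak coupling this ball can be chosen independently of $g$.

\subsection{Self-similar free expansion}

We now switch off the trap at $t=t_n+\theta$, with $0<\theta<\pi/2$ fixed, and let $T$ be the time of flight. Define the aspect ratio and two expansion rates by
\[
\mathcal A(T)=\frac{\|r\psi\|_{L^2}}{\|x\psi\|_{L^2}},\qquad
h_r=\frac{\dot\beta_+(t_0+\theta)}{\beta_+(t_0+\theta)},\qquad h_x=\cot\theta .
\]

\begin{theorem}\label{tof}
Suppose that $h_r>0$. For every profile, as $n\to\infty$,
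\begin{equation}
\frac{\mathcal A(T)}{\mathcal A(0)}=\frac{1+h_rT}{1+h_xT}\,\big[1+O(n^{-1})\big], \label{aspect}
\end{equation}
uniformly for $0\le T<\infty$. The lower bounds on the numbers of vortices and links in Theorems \ref{rate} and \ref{links} hold at every $T$, with $t$ the release time.
\end{theorem}

\begin{proof}
The scaling transformation remains valid after release, with $\kappa=0$. The function $Z$ is then linear in $T$, so
\[
b(t+T)=b(t)(1+h_rT)[1+O(\Lambda^{-2n})],\qquad \int_0^\infty b^{-2}\,dT=O(\Lambda^{-2n}).
\]
We continue $v$ by replacing the axial propagator $e^{-i\theta H_x}$ with $\mathcal M_T=e^{iT\partial_x^2/2}e^{-i\theta H_x}$. This operator equals $e^{-i\theta_TH_x}$, with $\theta_T=\theta+\arctan T$, followed by a dilation by $\sqrt{1+T^2}$ and a quadratic phase. Hence
\[
i\partial_sv=H_\perp v+g(1+T^2)^{-1/2}\mathcal N_{\theta_T}(v).
\]
At release $\|v\|_3$ is polynomial in $n$, while the remaining interval of $s$ has length $O(\Lambda^{-2n})$. The product estimate therefore shows that (\ref{vasym}) remains true throughout the flight.

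The wave function is again given by $F$, now with $k=x/B$ and $\chi=\cot\theta_T$, where $B=\sin\theta\,(1+h_xT)$. Since $\theta\le\theta_T<\theta+\pi/2$, the parameter $\chi$ stays bounded. The proofs of Theorems \ref{rate} and \ref{links} thus apply uniformly in $T$.

Finally, $\mathcal M_T^{-1}x\mathcal M_T=B(\chi x-i\partial_x)$. Together with (\ref{vasym}), this gives
\[
\|x\psi\|_{L^2}=B\tau\|m'\Phi\|_0\,[1+O(\tau^{-1})],\qquad
\|r\psi\|_{L^2}=b\,\|r\Phi\|_0\,[1+O(e^{-\gamma t})].
\]
Taking the ratio proves (\ref{aspect}). \qed
\end{proof}

The fraction in (\ref{aspect}) always lies between $1$ and $h_r/h_x$. Since $\beta_+$ and $\ddot\beta_+$ both vanish at a focus, $h_r/h_x=1+O(\theta^2)$. Releasing the cloud shortly after a focus therefore keeps its aspect ratio constant to any prescribed accuracy, for the entire flight. For a weak drive $\kappa=1+O(\epsilon)$, so $h_r/h_x=1+O(\epsilon)$ at every fixed $\theta\in(0,\pi/2)$.

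The ideal gas behaves differently. Started from its ground state and subjected to the same drive, it has an axial width proportional to $\sqrt{1+T^2}$. Its aspect ratio changes during the flight by the factor $h_r$, which is about $1/\theta$ for small $\theta$. In the interacting cloud, the axial momentum spread $\tau m'(x)$ supplies the missing axial expansion. The vortices and the preserved shape thus have a common origin, and no self-trapping force is needed.

\section{Conclusions}

We have shown that a harmonic trap oscillating at a single frequency can generate an unbounded number of vortices in the conservative GP equation. The production rate has an explicit lower bound, the lines can form any knot or link, and the released cloud keeps both its vortices and its aspect ratio. These phenomena, observed qualitatively in Ref.~\cite{henn} for a limited number of vortices, do not require a thermal component.

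The theorems do not give a quantitative account of that experiment. Our drive is tuned to twice the axial frequency. The cloud grows in size and is oblate at late times, so we explain the constancy of an aspect ratio and not the measured value. The vortices form while the gas is dilute. At each focus the cloud returns close to the vortex-free form (\ref{slices}), and a larger number of vortices is rebuilt in the next cycle. Finally, growth for all time is proved for the family of Proposition \ref{prop}. Whether it also holds for the exact ground state, or for an open set of initial states, remains open.

\end{document}
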